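# A short proof of positivity for canonical bases of tensor products and modified quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and He expressed the canonical basis of ${}^\omega\Lambda_\lambda\otimes\Lambda_\mu$, and part of the multiplication in the modified quantum group $\dot{\mathbf U}$, through the negative halves of larger quantum groups. They deduced positivity in symmetric type. We give a short proof of these theorems. We embed the tensor product in a tensor product of the same kind for the larger group, and move the cyclic vector of the latter by simple reflections. The argument also removes the spherical parabolic hypothesis from their theorems on multiplication.

## Introduction

### 0.1. Canonical bases

Let $\mathbf U$ be the quantum group of a symmetric Cartan datum. The product and coproduct of its negative half $\mathbf f\cong\mathbf U^-$ have structure constants in $\mathbb N[v,v^{-1}]$ with respect to the canonical basis $\mathbf B$ [L93].

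From $\mathbf B$, Lusztig constructed a canonical basis of the tensor product ${}^\omega\Lambda_\lambda\otimes\Lambda_\mu$ of a lowest and a highest weight module. Passing to a limit, he obtained the canonical basis $\dot{\mathbf B}$ of $\dot{\mathbf U}$ [L92]. These bases are defined by a recursion that gives no control over signs. He conjectured that the structure constants of $\dot{\mathbf B}$ are nevertheless positive [L93, 25.4.2].

### 0.2. Previous works

For tensor products of highest weight modules, positivity was obtained by geometric and categorical methods [Z, Li, W] and by framing the Cartan datum [FL]. For the multiplication in $\dot{\mathbf U}$, it was known in finite type [W] and in affine type $A$; see [FS] and the references there.

Fang and He [FH1] treated all symmetric types by their *thickening realization*. They proved positivity of the transition matrix of ${}^\omega\Lambda_\lambda\otimes\Lambda_\mu$. They also proved positivity of the products in $\dot{\mathbf B}$ in which one factor is *spherical parabolic*, that is, lies in a standard or opposite parabolic subalgebra with Levi part of finite type.

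In [FH2] they added positivity of the comultiplication of $\dot{\mathbf U}$. In [FH3] they deduced from it the positivity of all products, by locating each product inside the coproduct of a canonical basis element of a larger algebra.

### 0.3. Main result

Attach a new leaf to each vertex of the Dynkin diagram. Let $\tilde{\mathbf U}$, $\tilde{\mathbf f}$, $\tilde{\mathbf B}$ be the objects associated with the resulting diagram. Doing this twice gives $\tilde{\tilde{\mathbf f}}$ and $\tilde{\tilde{\mathbf B}}$. We prove the three main theorems of [FH1] in the following form.

**Theorem 0.1** (Theorem 3.4). *Each coefficient of a canonical basis element of ${}^\omega\Lambda_\lambda\otimes\Lambda_\mu$ in the basis $\mathbf B({}^\omega\Lambda_\lambda)\otimes\mathbf B(\Lambda_\mu)$ is a structure constant of the comultiplication of $(\tilde{\mathbf f},\tilde{\mathbf B})$.*

**Theorem 0.2** (Theorem 4.2). *For all $\dot b,\dot b'\in\dot{\mathbf B}$, the coefficients of $\dot b\dot b'$ in $\dot{\mathbf B}$ occur as coefficients in $\tilde{\tilde{\mathbf B}}$ of a single product of two elements of $\tilde{\tilde{\mathbf B}}$.*

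**Theorem 0.3** (Theorem 5.1). *For all dominant $\lambda,\mu$ and all $\dot b,\dot b'\in\dot{\mathbf B}$,*
$$\mathbf B({}^\omega\Lambda_\lambda\otimes\Lambda_\mu)\subset\mathbb N[v^{-1}][\mathbf B({}^\omega\Lambda_\lambda)\otimes\mathbf B(\Lambda_\mu)],\qquad \dot b\dot b'\in\mathbb N[v,v^{-1}][\dot{\mathbf B}].$$

In [FH1, FH2], the statements about $\dot b\dot b'$ require a spherical parabolic factor. Positivity without that hypothesis is due to [FH3]. Theorem 0.2 without it appears to be new.

### 0.4. Motivation and strategy: changing the cyclic vector

The enlarged diagram and the element $\theta_\mu$ of §3.2 come from [Li, FL], following Nakajima's framed quivers. Approximation by Demazure modules, and the use of the anti-involution $\sigma$ followed by a second thickening, are ideas of [FH1].

What we change is the ambient module. In [FH1] it is a Verma module of $\tilde{\mathbf U}$. It is linked to $T={}^\omega\Lambda_\lambda\otimes\Lambda_\mu$ by a quotient map that respects only a parabolic subalgebra of $\mathbf U$. We use instead a $\mathbf U$-linear embedding $\iota$ of $T$ into a lowest-by-highest weight tensor product $\tilde T$ for $\tilde{\mathbf U}$:
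$$T\ \overset{\iota}{\hookrightarrow}\ \tilde T\ \xleftarrow{\ u\,\mapsto\, ue_w\ }\ \dot{\tilde{\mathbf U}}.$$
Here $e_w$ is obtained from the standard cyclic vector of $\tilde T$ by simple reflections. Both maps respect canonical bases, the second because of a reflection symmetry that goes back to Kashiwara [K94, §8.2].

For large $w$, any given vector of $\iota(T)$ lies in $\tilde{\mathbf U}^-e_w$. So each canonical basis element of $T$ becomes $c^-e_w$ for some $c\in\tilde{\mathbf B}$, and the three theorems follow by comparing coefficients.

Several steps of the earlier proofs are no longer needed:

- the realization of a Verma module tensored with $\Lambda_\mu$, and the construction of its canonical basis;
- the comparison of bilinear forms, and the results of [FL] on $\mathbf f\theta_\mu\mathbf f$;
- parabolic subalgebras, the vanishing lemma, and the $\omega$-invariance of $\dot{\mathbf B}$;
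- the passage through the comultiplication of $\dot{\mathbf U}$ in [FH2, FH3].

We use only the facts from [L93, K93, K94] recalled in §1.

### 0.5. Structure of the paper

Section 2 proves the reflection symmetry. Section 3 constructs the realization and proves Theorem 0.1. Section 4 proves Theorem 0.2. Positivity enters only in Section 5.

## 1. Preliminary

We follow the notation of [L93]. If $b$ belongs to a specified basis, $[m:b]$ denotes the coefficient of $b$ in the vector $m$. We say that $b$ *occurs* in $m$ if $[m:b]\ne0$.

### 1.1. Quantum group

Fix a symmetric Cartan datum $(I,\cdot)$. The transition matrices and structure constants considered here depend on a weight $\zeta$ only through the integers $\zeta_i=\langle i,\zeta\rangle$; compare [L93, §25.2]. We may therefore take every root datum to be simply connected. Thus $X=\mathbb Z^I$, and $X^+=\mathbb N^I$ is the set of dominant weights.

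The $\mathbb Q(v)$-algebra $\mathbf f$ has generators $\theta_i$. A homogeneous element $x$ has a degree $|x|\in\mathbb N[I]$ and a total degree $\operatorname{tr}|x|\in\mathbb N$. The isomorphisms $\mathbf f\to\mathbf U^\pm$, $x\mapsto x^\pm$, send $\theta_i$ to $E_i$ and $F_i$ respectively. The comultiplications are given by
$$r(\theta_i)=\theta_i\otimes1+1\otimes\theta_i,\quad \Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad \Delta(F_i)=F_i\otimes K_{-i}+1\otimes F_i,$$
where $(x_1\otimes x_2)(y_1\otimes y_2)=v^{|x_2|\cdot|y_1|}x_1y_1\otimes x_2y_2$ in $\mathbf f\otimes\mathbf f$. If $r(x)=\sum x_1\otimes x_2$ with homogeneous factors, then
$$\Delta(x^-)=\sum x_2^-\otimes x_1^-K_{-|x_2|}.\tag{1.1}$$
Indeed, both sides are multiplicative in $x$ and agree on the $\theta_i$.

The modified algebra $\dot{\mathbf U}=\bigoplus_{\zeta\in X}\mathbf U1_\zeta$ is a $\mathbf U$-bimodule, and it acts on every weight module. We write $\sigma$ for the anti-involutions of $\mathbf f$, $\mathbf U$, $\dot{\mathbf U}$ that fix $\theta_i,E_i,F_i$ and send $K_i$ to $K_{-i}$ and $1_\zeta$ to $1_{-\zeta}$.

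### 1.2. Canonical basis

The canonical basis $\mathbf B$ of $\mathbf f$ is homogeneous, its elements are bar-invariant, and $\sigma(\mathbf B)=\mathbf B$ [L93, 14.4.3].

**Theorem 1.1** ([L93, 14.4.13]). *For $b,b',b''\in\mathbf B$, both $[bb':b'']$ and $[r(b):b'\otimes b'']$ lie in $\mathbb N[v,v^{-1}]$.*

For $\lambda\in X^+$, let $\Lambda_\lambda$ be the simple integrable module with highest weight vector $\eta_\lambda$. Let ${}^\omega\Lambda_\lambda$ be the one with lowest weight vector $\xi_{-\lambda}$. By [L93, 14.4.11], for $b\in\mathbf B$,
$$b^-\eta_\lambda=0\iff b^+\xi_{-\lambda}=0\iff b\in\mathbf f\theta_i^{\lambda_i+1}\text{ for some }i.\tag{1.2}$$
The remaining $b$ index the canonical bases $\mathbf B(\Lambda_\lambda)=\{b^-\eta_\lambda\}$ and $\mathbf B({}^\omega\Lambda_\lambda)=\{b^+\xi_{-\lambda}\}$.

### 1.3. Canonical basis of tensor product

For $\lambda,\mu\in X^+$ put
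$$T=T_{\lambda,\mu}={}^\omega\Lambda_\lambda\otimes\Lambda_\mu,\qquad g=g_{\lambda,\mu}=\xi_{-\lambda}\otimes\eta_\mu.$$
The module $T$ is integrable and is generated by $g$. It has an involution $\Psi$ with $\Psi(ug)=\bar ug$ for $u\in\mathbf U$ [L93, §§23.3, 24.3].

For $x\in\mathbf B({}^\omega\Lambda_\lambda)$ and $y\in\mathbf B(\Lambda_\mu)$ there is a unique $\Psi$-fixed vector
$$x\diamondsuit y\in x\otimes y+v^{-1}\mathbb Z[v^{-1}][\mathbf B({}^\omega\Lambda_\lambda)\otimes\mathbf B(\Lambda_\mu)].\tag{1.3}$$
These vectors form the canonical basis $\mathbf B(T)$ [L93, 24.3.3]. For $\mu=0$ or $\lambda=0$ we recover the modules and bases of §1.2.

Kashiwara's operator $\tilde E_i$ is the linear map on $T$ sending $F_i^{(k)}m$ to $F_i^{(k-1)}m$ whenever $m$ is a weight vector with $E_im=0$ and $F_i^{(k)}m\ne0$. Here $F_i^{(-1)}=0$. Let $L$ be the span of $\mathbf B(T)$ over the ring of rational functions regular at $v=\infty$. We use two properties of $T$ as a based module [L93, §§20.1–20.2, 24.3].

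**(B1)** The matrix of $E_i^{(n)}$ in $\mathbf B(T)$ has entries in $\mathbb Z[v,v^{-1}]$ that are invariant under $v\mapsto v^{-1}$.

**(B2)** The operator $\tilde E_i$ preserves $L$, and maps $\mathbf B(T)$ into $\mathbf B(T)\cup\{0\}$ modulo $v^{-1}L$.

### 1.4. Canonical basis of modified quantum group

The basis $\dot{\mathbf B}$ is the union of bases $\dot{\mathbf B}_\zeta=\{b_1\diamondsuit_\zeta b_2: b_1,b_2\in\mathbf B\}$ of the spaces $\dot{\mathbf U}1_\zeta$. It has the following properties.

**(C1)** Let $\mu-\lambda=\zeta$. Then $(b_1\diamondsuit_\zeta b_2)g_{\lambda,\mu}$ equals $b_1^+\xi_{-\lambda}\diamondsuit b_2^-\eta_\mu$ if both factors are nonzero, and is zero otherwise [L93, 25.2.1]. In particular, a given element of $\dot{\mathbf B}_\zeta$ does not kill $g_{\lambda,\mu}$ once all coordinates of $\lambda,\mu$ are large.

**(C2)** Each of $b_1^+b_2^-1_\zeta$ and $b_2^-b_1^+1_\zeta$ differs from $b_1\diamondsuit_\zeta b_2$ by a combination of elements $b_1'\diamondsuit_\zeta b_2'$ with $\operatorname{tr}|b_1'|<\operatorname{tr}|b_1|$ [L93, 23.1.3 and the proof of 25.2.1].

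**(C3)** For $b\in\mathbf B$ we have $b^-1_\zeta=1\diamondsuit_\zeta b$ [L93, 25.2.6].

**(C4)** We have $\sigma(\dot{\mathbf B})=\dot{\mathbf B}$ [K94, Theorem 4.3.2].

### 1.5. Demazure module

Let $W$ be the Weyl group. The extremal vectors $\xi_w\in{}^\omega\Lambda_\lambda$, of weight $-w\lambda$, satisfy $\xi_1=\xi_{-\lambda}$ and
$$F_i\xi_w=0,\qquad \xi_{s_iw}=E_i^{(n)}\xi_w\qquad\text{if }s_iw>w,\text{ where }n=(w\lambda)_i.\tag{1.4}$$
The Demazure modules $V_w=\mathbf U^-\xi_w$ increase along the Bruhat order [K93, §3.2], and this order is directed. Their union is a submodule, because $V_w$ is $E_i$-stable when $s_iw<w$. Hence every finite subset of $T$ lies in
$$T_w:=V_w\otimes\Lambda_\mu$$
for all sufficiently large $w$. Moreover,
$$T_w=\mathbf U^-(V_w\otimes\eta_\mu).\tag{1.5}$$
This follows from $m\otimes F_im'=F_i(m\otimes m')-F_im\otimes K_{-i}m'$ by induction on the degree of the second factor.

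## 2. Canonical generators of tensor product

### 2.1. Canonical generator

Call a weight vector $e\in T$ a *canonical generator* if $\dot b\mapsto\dot be$ is a bijection from $\{\dot b\in\dot{\mathbf B}:\dot be\ne0\}$ onto $\mathbf B(T)$. By (C1), $g$ is a canonical generator. For any canonical generator $e$,
$$[ue:\dot be]=[u:\dot b]\qquad(u\in\dot{\mathbf U},\ \dot b\in\dot{\mathbf B},\ \dot be\neq0).\tag{2.1}$$
By (C3), the nonzero vectors $b^-e$ with $b\in\mathbf B$ are distinct elements of $\mathbf B(T)$. They span $\mathbf U^-e$, so
$$\text{each element of }\mathbf B(T)\cap\mathbf U^-e\text{ equals }b^-e\text{ for a unique }b\in\mathbf B.\tag{2.2}$$

**Lemma 2.1.** *Let $i\in I$, $\zeta\in X$ and $p,q\in\mathbb N$ with $q-p=\zeta_i$. Then the left ideal $J=\dot{\mathbf U}E_i^{p+1}1_\zeta+\dot{\mathbf U}F_i^{q+1}1_\zeta$ is spanned by a subset of $\dot{\mathbf B}_\zeta$.*

*Proof.* Let $S$ consist of the $b_1\diamondsuit_\zeta b_2$ with $b_1\in\mathbf f\theta_i^{p+1}$ or $b_2\in\mathbf f\theta_i^{q+1}$. Given $\dot b\in\dot{\mathbf B}_\zeta\setminus S$, choose $\lambda,\mu$ with $\mu-\lambda=\zeta$, $\lambda_i=p$, $\mu_i=q$ and all other coordinates large. Then $Jg_{\lambda,\mu}=0$, while $\dot bg_{\lambda,\mu}\ne0$ by (1.2) and (C1). By (2.1), $\dot b$ occurs in no element of $J$. So $J$ lies in the span of $S$.

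Conversely, let $\dot b=b_1\diamondsuit_\zeta b_2\in S$. One of $b_2^-b_1^+1_\zeta$ and $b_1^+b_2^-1_\zeta$ lies in $J$; call it $z$. By the first paragraph and (C2), $z-\dot b$ is a combination of elements $b_1'\diamondsuit_\zeta b_2'\in S$ with $\operatorname{tr}|b_1'|<\operatorname{tr}|b_1|$. Induction on $\operatorname{tr}|b_1|$ gives $\dot b\in J$. ∎

### 2.2. Reflection

The next statement is the mechanism behind Kashiwara's isomorphisms of extremal weight modules [K94, §8.2]. We prove it in the form we need, in which $e$ is assumed extremal for one index only.

**Proposition 2.2.** *Let $e\in T$ be a vector of weight $\zeta$ with $F_ie=0$ and $\zeta_i=-n\le0$. Then $e$ is a canonical generator if and only if $e'=E_i^{(n)}e$ is one.*

*Proof.* Put $\zeta'=s_i\zeta$ and
$$J=\dot{\mathbf U}E_i^{n+1}1_\zeta+\dot{\mathbf U}F_i1_\zeta,\qquad J'=\dot{\mathbf U}E_i1_{\zeta'}+\dot{\mathbf U}F_i^{n+1}1_{\zeta'}.$$
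By integrability, $Je=J'e'=0$. The generators of $J$ and $J'$ are the defining relations of the lowest and the highest vector of the $(n+1)$-dimensional simple module for quantum $\mathfrak{sl}_2$. Hence
$$R:\dot{\mathbf U}1_{\zeta'}/J'\longrightarrow\dot{\mathbf U}1_\zeta/J,\qquad u\longmapsto uE_i^{(n)},$$
is a well-defined isomorphism, with inverse $u\mapsto uF_i^{(n)}$. It satisfies $ue'=R(u)e$.

By Lemma 2.1, the two quotients have bases $\dot{\mathbf B}_{\zeta'}\setminus J'$ and $\dot{\mathbf B}_\zeta\setminus J$. It suffices to show that $R$ sends each basis element $\dot b$ to a basis element or to zero. Being invertible, $R$ then matches the two bases, and the proposition follows.

We use $\sigma$ to turn right multiplication into a module action. For a tensor product $T'=T_{\lambda',\mu'}$, consider the surjection
$$\pi:\dot{\mathbf U}\to T',\qquad \pi(u)=\sigma(u)g_{\lambda',\mu'}.$$
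By (C4) and (2.1), if $\dot c\in\dot{\mathbf B}$ and $\pi(\dot c)\ne0$, then $\pi(\dot c)\in\mathbf B(T')$ and $[\pi(u):\pi(\dot c)]=[u:\dot c]$. The element $\dot b$ and the basis elements occurring in $\dot bE_i^{(n)}$ share the same left idempotent. By (C1), we can choose $\lambda',\mu'$ so that $\pi$ kills none of them.

The vector $t=\pi(\dot b)\in\mathbf B(T')$ has weight $-\zeta'$, whose $i$-th coordinate is $-n$. So $t=\sum_{k\ge n}F_i^{(k)}t_k$, where $E_it_k=0$ and $K_it_k=v^{2k-n}t_k$. Both $E_i^{(n)}t$ and $\tilde E_i^{\,n}t$ have weight $-\zeta$ and are congruent to $t_n$ modulo $F_iT'$. Therefore
$$E_i^{(n)}t-\tilde E_i^{\,n}t\in1_{-\zeta}F_iT'=\pi(\dot{\mathbf U}F_i1_\zeta)\subset\pi(J).$$

Let $\dot c\in\dot{\mathbf B}_\zeta\setminus J$ occur in $\dot bE_i^{(n)}$. By Lemma 2.1, $\pi(\dot c)$ occurs in no element of $\pi(J)$. Hence
$$[\dot bE_i^{(n)}:\dot c]=[E_i^{(n)}t:\pi(\dot c)]=[\tilde E_i^{\,n}t:\pi(\dot c)].$$
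By (B1) this is a bar-invariant Laurent polynomial, and by (B2) it is regular at $v=\infty$. So it is a nonzero constant. By (B2) again, there is at most one such $\dot c$, and its coefficient is $1$. ∎

## 3. Thickening realization of tensor product

### 3.1. Thickening datum

Let $\tilde I=I\sqcup I'$, where $I'=\{i':i\in I\}$. Extend the Cartan datum by $i\cdot j'=-\delta_{ij}$ and $i'\cdot j'=2\delta_{ij}$. The new datum is symmetric, and we mark the objects attached to it with a tilde.

We have $\mathbf U\subset\tilde{\mathbf U}$, and $\mathbf B$ is the set of elements of $\tilde{\mathbf B}$ with degree in $\mathbb N[I]$. The weight lattice is $\tilde X=\mathbb Z^I\times\mathbb Z^{I'}$. The *restriction* of a weight is its first component.

Let $\alpha,\beta\in\tilde X^+$. Let $\eta'$ be a canonical generator of the $\tilde{\mathbf U}$-module $\Lambda_\beta$ with $E_i\eta'=0$ for all $i\in I$. Denote by $\lambda$ and $\mu$ the restrictions of $\alpha$ and of the weight of $\eta'$. By integrability there are $\mathbf U$-linear maps
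$$\iota_1:{}^\omega\Lambda_\lambda\to{}^\omega\Lambda_\alpha,\ \ \xi_{-\lambda}\mapsto\xi_{-\alpha},\qquad \iota_2:\Lambda_\mu\to\Lambda_\beta,\ \ \eta_\mu\mapsto\eta'.$$
They are injective because their sources are simple.

**Lemma 3.1.** *The maps $\iota_1$, $\iota_2$ and $\iota=\iota_1\otimes\iota_2:T_{\lambda,\mu}\to T_{\alpha,\beta}$ send canonical basis elements to canonical basis elements.*

*Proof.* For $b\in\mathbf B\subset\tilde{\mathbf B}$, the vectors $b^+\xi_{-\alpha}$ and $b^-\eta'$ are canonical basis elements or zero. This settles $\iota_1$ and $\iota_2$. In particular, $\eta'=c^-\eta_\beta$ for some $c\in\tilde{\mathbf B}$, so $\iota(g_{\lambda,\mu})=c^-g_{\alpha,\beta}$ is fixed by $\Psi$. Since $g_{\lambda,\mu}$ generates $T_{\lambda,\mu}$, the map $\iota$ commutes with $\Psi$. Uniqueness in (1.3) gives $\iota(x\diamondsuit y)=\iota_1(x)\diamondsuit\iota_2(y)$. ∎

The case $\eta'=\eta_\beta$ of this argument, and the following consequence, also appear in [FH3, §2.3].

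**Corollary 3.2.** *Let $u\in\mathbf U$ and $\chi\in X$ satisfy $u1_\chi\in\dot{\mathbf B}$. If $\delta\in\tilde X$ restricts to $\chi$, then $u1_\delta\in\dot{\tilde{\mathbf B}}$.*

*Proof.* Take $\eta'=\eta_\beta$ and $\beta-\alpha=\delta$. Choose $\alpha,\beta$ so large that $ug_{\lambda,\mu}\ne0$ and no basis element occurring in $u1_\delta$ kills $g_{\alpha,\beta}$. Then $ug_{\alpha,\beta}=\iota(ug_{\lambda,\mu})$ is a canonical basis element. By (2.1), so is $u1_\delta$. ∎

### 3.2. Realization of canonical basis

Now fix $\lambda,\mu\in X^+$, and let $T=T_{\lambda,\mu}$ and $g=g_{\lambda,\mu}$. Put
$$\alpha=(\lambda,0),\qquad\beta=(0,\mu),\qquad\tilde T=T_{\alpha,\beta},\qquad\theta_\mu=\prod_{i\in I}\theta_{i'}^{(\mu_i)},\qquad\eta'=\theta_\mu^-\eta_\beta.$$
The vertices of $I'$ are pairwise orthogonal. So Proposition 2.2, applied once at each of them, shows that $\eta'$ is a canonical generator of $\Lambda_\beta$. Its weight restricts to $\mu$. It is killed by the $E_i$ with $i\in I$, since they commute with $\theta_\mu^-$.

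Lemma 3.1 thus gives a $\mathbf U$-linear injection
$$\iota:T\to\tilde T\qquad\text{with}\qquad\iota(\mathbf B(T))\subset\mathbf B(\tilde T).$$
We identify ${}^\omega\Lambda_\lambda$ with its image $\mathbf U^+\xi_{-\alpha}$ under $\iota_1$. We shall use two facts.

**(a)** Each $F_{i'}$ kills ${}^\omega\Lambda_\lambda$, because it commutes with $\mathbf U^+$.

**(b)** The vector $\eta_\beta$ spans a trivial $\mathbf U$-module, because $\beta$ restricts to $0$. So $m\mapsto m\otimes\eta_\beta$ is $\mathbf U$-linear.

For $w\in W$, set $e_w=\xi_w\otimes\eta_\beta\in\tilde T$.

**Proposition 3.3.** *The vector $e_w$ is a canonical generator of the $\tilde{\mathbf U}$-module $\tilde T$. For each $t\in\mathbf B(T)\cap T_w$ there is a unique $\operatorname{th}(t)\in\tilde{\mathbf B}$ such that*
$$\iota(t)=\operatorname{th}(t)^-e_w.$$

*Proof.* We have $e_1=g_{\alpha,\beta}$. By (b), the vectors $e_w$ satisfy the relations (1.4). The first assertion follows from Proposition 2.2 by induction on the length of $w$.

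For $y,z\in\mathbf f$, facts (b) and (a) give
$$(y\theta_\mu z)^-e_w=y^-\theta_\mu^-(z^-\xi_w\otimes\eta_\beta)=y^-(z^-\xi_w\otimes\eta')=\iota\big(y^-(z^-\xi_w\otimes\eta_\mu)\big).$$
By (1.5), it follows that $\iota(T_w)=(\mathbf f\theta_\mu\mathbf f)^-e_w$. So $\iota(t)\in\mathbf B(\tilde T)\cap\tilde{\mathbf U}^-e_w$, and (2.2) applies. ∎

### 3.3. Transition matrix

By (1.4) and Proposition 2.2, $\xi_w$ is a canonical generator of ${}^\omega\Lambda_\lambda$. Let $x\in\mathbf B({}^\omega\Lambda_\lambda)\cap V_w$ and $y\in\mathbf B(\Lambda_\mu)$. By (2.2) and Lemma 3.1, there are unique $b_x\in\mathbf B$ and $b_y\in\tilde{\mathbf B}$ with
$$x=b_x^-\xi_w,\qquad\iota_2(y)=b_y^-\eta_\beta.$$

**Theorem 3.4.** *Let $t\in\mathbf B(T)$, $x\in\mathbf B({}^\omega\Lambda_\lambda)$ and $y\in\mathbf B(\Lambda_\mu)$. Suppose that $t\in T_w$ and $x\in V_w$, as is the case for all sufficiently large $w$. Then*
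$$[t:x\otimes y]=[r(\operatorname{th}(t)):b_y\otimes b_x].$$

*Proof.* By Proposition 3.3 and (1.1),
$$\iota(t)=\sum_{b_1,b_2\in\tilde{\mathbf B}}[r(\operatorname{th}(t)):b_1\otimes b_2]\ \,b_2^-\xi_w\otimes b_1^-K_{-|b_2|}\eta_\beta.$$
By (a), only the terms with $b_2\in\mathbf B$ survive. For these, $K_{-|b_2|}\eta_\beta=\eta_\beta$ by (b). The nonzero vectors $b_2^-\xi_w\otimes b_1^-\eta_\beta$ are distinct members of the pure tensor basis of $\tilde T$. Now take the coefficient of $x\otimes\iota_2(y)$. ∎

**Remark 3.5.** These labels agree with those of [FH1, §3]. By [FL, Proposition 4.3 and §5.1], $\mathbf f\theta_\mu\mathbf f$ is spanned by a subset of $\tilde{\mathbf B}$, which contains $b\theta_\mu$ whenever $b\in\mathbf B$ and $b^-\eta_\mu\ne0$. It follows that $\operatorname{th}$ is a bijection onto $\{c\in\tilde{\mathbf B}\cap\mathbf f\theta_\mu\mathbf f:c^-e_w\ne0\}$, and that $b_y=b\theta_\mu$ for $y=b^-\eta_\mu$. We do not use this description.

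## 4. Structure constant of multiplication

### 4.1. Thickening map

Keep the parameters $\lambda,\mu,w$, and let $\gamma\in\tilde X$ be the weight of $e_w$. For $\dot b\in\dot{\mathbf B}$ with $0\ne\dot bg\in T_w$, put $\operatorname{th}(\dot b)=\operatorname{th}(\dot bg)$. As in [FH1], we call this partially defined injection from $\dot{\mathbf B}$ to $\tilde{\mathbf B}$ a *thickening map*.

By (C1) and §1.5, any finite subset of $\dot{\mathbf B}_\zeta$ lies in the domain of a thickening map. It suffices to take $\lambda,\mu$ large with $\mu-\lambda=\zeta$, and then $w$ large.

**Lemma 4.1.** *Suppose that $c'=\operatorname{th}(\dot b')$ and $c''=\operatorname{th}(\dot b'')$ are defined. Then*
$$[u\dot b':\dot b'']=[u\,c'^-1_\gamma:c''^-1_\gamma]\qquad\text{for all }u\in\mathbf U,\tag{4.1}$$
$$[x^-\dot b':\dot b'']=[xc':c'']\qquad\text{for all }x\in\mathbf f.\tag{4.2}$$

*Proof.* Apply in turn (2.1) for $g$, the embedding $\iota$, and (2.1) for $e_w$:
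$$[u\dot b':\dot b'']=[u\dot b'g:\dot b''g]=[u\,c'^-e_w:c''^-e_w]=[u\,c'^-1_\gamma:c''^-1_\gamma].$$
For $u=x^-$, the last coefficient equals $[xc':c'']$ by (C3). ∎

### 4.2. Structure constant

Identity (4.1) moves the right factor of a product into a negative half. Identity (4.2) computes any product whose left factor lies in a negative half. The anti-involution $\sigma$ passes from the first situation to the second.

Let $\dot b,\dot b'\in\dot{\mathbf B}$, and write $\dot b=u1_\chi$ with $u\in\mathbf U$. We may assume that $\dot b'\in1_\chi\dot{\mathbf U}$, since otherwise $\dot b\dot b'=0$.

Choose a thickening map $\operatorname{th}$ defined on $\dot b'$ and on every basis element occurring in $\dot b\dot b'$. Put $c'=\operatorname{th}(\dot b')$. The weight $\delta$ of $c'^-e_w=\iota(\dot b'g)$ restricts to $\chi$. Hence $a=u1_\delta$ lies in $\dot{\tilde{\mathbf B}}$ by Corollary 3.2, and so does $\sigma(a)$ by (C4).

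Next choose a thickening map $\widetilde{\operatorname{th}}$ for the datum $\tilde I$, defined on $\sigma(a)$ and on every basis element occurring in $\sigma(c')^-\sigma(a)$. It takes values in $\tilde{\tilde{\mathbf B}}$. For $\dot b''\in\dot{\mathbf B}$ put
$$d(\dot b'')=\widetilde{\operatorname{th}}\big(\sigma(\operatorname{th}(\dot b'')^-1_\gamma)\big)$$
whenever the right side is defined. The map $d$ is injective on its domain.

**Theorem 4.2.** *The elements $\sigma(c')$ and $\widetilde{\operatorname{th}}(\sigma(a))$ belong to $\tilde{\tilde{\mathbf B}}$, and*
$$\dot b\dot b'=\sum_{\dot b''}\big[\sigma(c')\,\widetilde{\operatorname{th}}(\sigma(a)):d(\dot b'')\big]\ \dot b'',$$
*where $\dot b''$ runs over the domain of $d$.*

*Proof.* The first assertion holds because $\sigma(\tilde{\mathbf B})=\tilde{\mathbf B}\subset\tilde{\tilde{\mathbf B}}$.

Suppose that $c''=\operatorname{th}(\dot b'')$ is defined. We have $\dot b\dot b'=u\dot b'$ and $u\,c'^-1_\gamma=u1_\delta\,c'^-=a\,c'^-$. So (4.1) and (C4) give
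$$[\dot b\dot b':\dot b'']=[a\,c'^-:c''^-1_\gamma]=[\sigma(c')^-\sigma(a):\sigma(c''^-1_\gamma)].$$
By the choice of the two thickening maps, this shows that $d(\dot b'')$ is defined whenever $\dot b''$ occurs in $\dot b\dot b'$. Whenever $d(\dot b'')$ is defined, (4.2) for the datum $\tilde I$ identifies the last coefficient with $[\sigma(c')\,\widetilde{\operatorname{th}}(\sigma(a)):d(\dot b'')]$. ∎

## 5. Positivity of canonical bases

**Theorem 5.1.** *Let $\lambda,\mu\in X^+$ and $\dot b,\dot b'\in\dot{\mathbf B}$. Then:*

1. *(Transition matrix)* $\mathbf B(T_{\lambda,\mu})\subset\mathbb N[v^{-1}][\mathbf B({}^\omega\Lambda_\lambda)\otimes\mathbf B(\Lambda_\mu)]$.
2. *(Multiplication)* $\dot b\dot b'\in\mathbb N[v,v^{-1}][\dot{\mathbf B}]$.
3. *(Action)* $\dot b\,\mathbf B(T_{\lambda,\mu})\subset\mathbb N[v,v^{-1}][\mathbf B(T_{\lambda,\mu})]$.

*Proof.* The data $\tilde I$ and $\tilde{\tilde I}$ are symmetric, so Theorem 1.1 applies to both. By Theorem 3.4, the coefficients in (1) lie in $\mathbb N[v,v^{-1}]$, and by (1.3) they lie in $\mathbb Z[v^{-1}]$. Part (2) follows from Theorem 4.2. For (3), apply (2) to $g_{\lambda,\mu}$ and use (C1). ∎

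Taking $\lambda=0$ in (3) shows that every element of $\dot{\mathbf B}$ acts positively on $\mathbf B(\Lambda_\mu)$. For the passage from these statements to tensor products with more factors, see [FH1, §6].
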